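\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Optimal stability for the Minkowski inequality]{Optimal quantitative stability for the Minkowski inequality without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the deficit in Minkowski's inequality between total mean curvature and area controls the isoperimetric deficit, linearly and with a dimensional constant. This holds for all smooth outward minimizing sets in $\RR^N$, $N\ge3$, and for all smooth bounded sets in $\RR^3$. We deduce estimates with optimal exponent for the asymmetry, the oscillation of the normal and a truncated $L^2$-pseudodistance from a sphere. No bound on diameter, curvature or topology is assumed.
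\end{abstract}

\keywords{Minkowski inequality, outward minimizing sets, integral identities, torsion function, stability}
\maketitle

\section{Introduction}

Our subject is the stability of Minkowski's inequality among sets that are not convex. Let $N\ge3$ and $m=N-1$. By a \emph{smooth set} we mean a nonempty bounded open set $\Om\subset\RR^N$, possibly disconnected, with $C^\infty$ boundary. We write $P(\Om)$ for its perimeter, $\nu$ for its outer normal and $H$ for the sum of the principal curvatures, and we put $P_0=P(B_1)$. The inequality reads
\begin{equation}\label{mink}
\cM(\Om):=\frac{\int_{\pa\Om}|H|\,dS}{m\,P_0^{1/m}P(\Om)^{(m-1)/m}}-1\ \ge\ 0 .
\end{equation}

It is classical for convex sets, and it fails in general without the absolute value \cite{DHMT}. Guan and Li \cite{GL} proved it for star-shaped mean convex sets. Huisken proved it by means of the weak inverse mean curvature flow of \cite{HI} (see \cite{FS}) for \emph{outward minimizing} sets, that is, when $P(\Om)$ equals
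$$
P_*(\Om):=\inf\{P(F): F\supset\Om,\ F\text{ bounded}\}.
$$
This class contains the convex sets and the star-shaped strictly mean convex ones. More generally, Agostiniani, Fogagnolo and Mazzieri \cite[Theorem 1.1]{AFM} showed that every smooth set satisfies
\begin{equation}\label{afm}
\int_{\pa\Om}|H|\,dS\ge m\,P_0^{1/m}P_*(\Om)^{(m-1)/m}.
\end{equation}
Very recently, \eqref{mink} was established for all smooth sets in $\RR^3$ by Li and Li \cite{LL}, Fogagnolo and Mazzieri \cite{FM}, and Luo and Wei \cite{LW}.

The stability problem asks how close $\Om$ must be to a ball when $\cM(\Om)$ is small. The model is the sharp quantitative isoperimetric inequality \cite{FMP,FJ}, whose constant depends only on the dimension. For inequalities between quermassintegrals, estimates are available for convex bodies \cite{GS} and for nearly spherical sets \cite{Gl,VW}. We know of no estimate for \eqref{mink} with a dimensional constant, whatever the exponent, in the class of outward minimizing sets or in that of all smooth sets of $\RR^3$. The lack of a stability statement for \eqref{afm} is noted as an obstacle in \cite{CDPY}.

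We solve the problem in both classes. Denote the isoperimetric deficit by
$$
\delta(\Om):=P(\Om)-N|B_1|^{1/N}|\Om|^{m/N}.
$$

\begin{thm}[Sharp stability for outward minimizing sets]\label{thm:om}
Every smooth outward minimizing set $\Om\subset\RR^N$, $N\ge3$, satisfies
\begin{equation}\label{main}
\frac{\delta(\Om)}{P(\Om)}\le C\,\cM(\Om),
\end{equation}
where $C$ depends only on $N$.
\end{thm}

\begin{thm}[Sharp stability for arbitrary sets in $\RR^3$]\label{thm:3d}
If $N=3$, then \eqref{main} holds for every smooth set, with a universal constant.
\end{thm}

\begin{cor}[Asymmetry, $L^2$-pseudodistance and oscillation of the normal]\label{cor:dist}
Let $\Om$ be as in either theorem and let $|B_R|=|\Om|$. There is $z\in\RR^N$ such that, with $r=|x-z|$,
$$
\frac{|\Om\Delta B_R(z)|^2}{|\Om|^2}+\frac1{P(\Om)}\int_{\pa\Om}\Big(\min\Big\{\frac{(r-R)^2}{R^2},1\Big\}+|\nu-\na r|^2\Big)dS\le C(N)\,\cM(\Om).
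$$
\end{cor}

The exponents are optimal (Section \ref{sec:rem}). Both theorems are deduced from the following estimate, which holds for all smooth sets in all dimensions.

\begin{thm}[General estimate]\label{thm:gen}
Let $\Om\subset\RR^N$ be a smooth set, dilated so that $P_*(\Om)=P_0$. Then $\delta(\Om)\le C(N)\,\cD$, where
$$
\cD:=\Big(\int_{\pa\Om}|H|\,dS-mP_0\Big)+\big(P(\Om)-P_0\big).
$$
\end{thm}

Both summands of $\cD$ are nonnegative, the first by \eqref{afm}.

Our pseudodistance estimate is modelled on, and our strategy has features in common with, the work of Pacella, Poggesi and Roncoroni on Serrin's problem in convex cones \cite{PPR}, which builds on \cite{MP}. There, an integral identity bounds a Cauchy--Schwarz deficit, together with a boundary term of favourable sign, by the deviation of the data. Inequalities weighted by the torsion function and a suitable center $z$ then turn these two terms into a distance from a ball. The counterpart of that identity, for a hypersurface with second fundamental form $A$ moving with outward speed $f$, is
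\begin{equation}\label{formal}
\frac{d}{ds}\int H\,dS+\int f\Big\{|A|^2-\frac{H^2}{m}\Big\}dS=\frac{m-1}{m}\int fH^2\,dS .
\end{equation}

Informally, we inflate $\Om$ by a slowly increasing pressure, so that only the points of least mean curvature move. As long as the pressure stays away from $m$, \eqref{formal} and \eqref{afm} bound the gain of area and the integral of $f|A|^2$ by $\cD$. We end with a set whose mean curvature is almost bounded below by $m$, and for such a set stability can be proved directly. It remains to estimate the volume swept out at almost zero pressure, which the area does not detect. We do this by testing the equation for the speed with a torsion function.

To make the argument rigorous we replace the motion by a graph in $\RR^{N+1}$, in the spirit of the elliptic regularization in \cite{HI}. Inequality \eqref{afm} is applied to the slices of a regularizing graph also in \cite{CDPY}.

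\subsection*{Organization of the paper}
Section \ref{sec:pre} treats sets with almost constant mean curvature and bounds the torsion function. Section \ref{sec:id} constructs the graph and derives the integral identity. Theorems \ref{thm:gen} and \ref{thm:om} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:3d} and Corollary \ref{cor:dist} in Section \ref{sec:3d}. Section \ref{sec:rem} discusses optimality and scope.

\section{Preliminary estimates}\label{sec:pre}

The letters $C,c$ denote positive constants depending only on $N$. For a smooth set $E$, a point $z$ and $r=|x-z|$, put
$$
\beta_z(E):=\int_{\pa E}\big(1-\langle\na r,\nu\rangle\big)dS=\frac12\int_{\pa E}|\nu-\na r|^2dS=P(E)-\int_E\frac mr\,dx .
$$
We use the strong form of the quantitative isoperimetric inequality.

\begin{thm}[Fusco--Julin \cite{FJ}]\label{thm:fj}
For every smooth set $E$ there is a point $z$ with $\beta_z(E)\le C\delta(E)$.
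\end{thm}

\begin{lem}\label{lem:beta}
Let $|E|=|B_1|$, let $z$ be any point, and write $B=B_1(z)$, $\beta=\beta_z(E)$. Then
\begin{equation}\label{betadelta}
\beta-\delta(E)=m\int_{E\Delta B}\Big|\frac1r-1\Big|\,dx .
\end{equation}
Moreover $|E\Delta B|^2\le C\beta$ and, for $0<s\le1$,
\begin{equation}\label{far}
\int_{\pa E}\min\{(r-1)^2,1\}\,dS\le C\beta,\qquad
\big|(E\Delta B)\cap\{|r-1|>s\}\big|\le C(\beta/s^2)^{N/m}.
\end{equation}
\end{lem}

\begin{proof}
Identity \eqref{betadelta} follows from $\int_Bm/r=P_0$ and $|E|=|B|$. It gives $|E\Delta B|\le Cs+C\beta/s$ for $0<s\le1$, whence $|E\Delta B|^2\le C\beta$.

Let $f=\min\{(r-1)^2,1\}$. Then $|\na f|+|\dv(f\na r)|\le C|1/r-1|$ and $\int_B\dv(f\na r)=0$. Thus
$$
\int_{\pa E}f\,dS\le\beta+\int_E\dv(f\na r)\,dx\le C\beta .
$$
Consequently $f\mathbf 1_{E\Delta B}$ has total variation at most $C\beta$, and the Sobolev inequality yields the last estimate.
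\end{proof}

\begin{prop}\label{prop:static}
There is $\eta=\eta(N)\in(0,1/4)$ with the following property. Let $0\le\tau\le\eta$ and let $T$ be a smooth set such that
$$
P_0\le P_*(T)\le P(T)\le P_0+\tau,\qquad \int_{\pa T}|H|\,dS\le mP_0+\tau,\qquad \int_{\pa T}(m-3\eta-H)_+\,dS\le\tau .
$$
Then $|T|\ge|B_1|-C\tau$.
\end{prop}

\begin{proof}
\emph{Step 1: a rough bound.} The assumptions give $\int_{\pa T}|H-m|\le C\eta$ and $|T|\le C$. Tile $\RR^N$ by cubes of diameter $1/2$, and let $a_i$ be the area of $\pa T$ in the $i$-th cube. The Michael--Simon inequality \cite{MS},
$$
\|f\|_{L^{m/(m-1)}(\pa T)}\le C\int_{\pa T}(|\na f|+|Hf|)\,dS,
$$
applied to cutoffs of the cubes gives $\sum a_i^{(m-1)/m}\le C$. Since $\sum a_i\ge P_0$, after a translation we have $P(T;B_1)\ge c$.

Let $J$ be a large integer and put $\varrho=1/J+2^J\eta$. We can make $\varrho$ as small as we wish by choosing first $J$ and then $\eta$. For some $L=2^j$ with $0\le j<J$, both the area of $\pa T$ and the volume of $T$ in $B_{2L}\setminus B_L$ are at most $C/J$. Let $k$ be a cutoff between $B_L$ and $B_{2L}$ with $|\na k|\le2/L$, and let $v=|T\cap B_L|$. The formula
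\begin{equation}\label{firstvar}
\int_{\pa T}\dv_{\pa T}Y\,dS=\int_{\pa T}H\langle Y,\nu\rangle\,dS
\end{equation}
with $Y=kx$ gives $|P(T;B_L)-Nv|\le C\varrho$. In particular $v\ge c$. The sharp Sobolev inequality for $k\mathbf 1_T$ gives
$$
N|B_1|^{1/N}v^{m/N}\le P(T;B_L)+C/J\le Nv+C\varrho .
$$
Hence $|T|\ge v\ge|B_1|-C\varrho$.

\emph{Step 2: normalization.} We may suppose $|T|<|B_1|$. Dilate $T$ by the factor $\lambda\in(1,1+C\varrho)$ that makes its volume $|B_1|$, and keep the name $T$. Then $\delta=\delta(T)$ satisfies $(\lambda^m-1)P_0\le\delta\le C\varrho$, so it suffices to prove $\delta\le C\tau$. With $b=(m-3\eta)/\lambda\ge m-C\varrho$ we have
\begin{equation}\label{rescaled}
\int_{\pa T}|H|\le mP_0+(m-1)\delta+C\tau,\qquad \int_{\pa T}(b-H)_+\le C\tau,\qquad P_*(T)\ge P(T)-C\tau .
\end{equation}

Take the point $z$ of Theorem \ref{thm:fj} as the origin, and put $\psi=1-\langle\na r,\nu\rangle$, so that $\beta=\int_{\pa T}\psi\le C\delta$. Fix $0<s\le1/4$, let $v_s$ be the volume estimated in \eqref{far}, and let $\beta'=\int_{\pa T\cap\{r>1+s\}}\psi$. Comparing $T$ with $T\cup B_\rho$ and averaging over $\rho\in(1/2,3/4)$, we find
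$$
P(T;B_{1/2})\le4v_s+C\tau .
$$
The divergence theorem for $\na r$ in $T\setminus B_{1+s}$ gives $P(T\cap B_{1+s})\le P(T)-\beta'$. By the isoperimetric inequality, therefore,
\begin{equation}\label{betaprime}
\beta'\le\delta+Nv_s .
\end{equation}

\emph{Step 3: the linear bound.} Fix smooth fields $Y,Y'$, with $|Y|\le1$, equal to $\na r$ and $m\na r/r$ outside $B_{1/2}$. By \eqref{rescaled}, $\int_{\pa T}(H-b)(1-\langle Y,\nu\rangle)\ge-C\tau$. Outside $B_{1/2}$,
$$
\dv_{\pa T}Y=\frac{m-1+(1-\psi)^2}{r}\ge\langle Y',\nu\rangle+\frac{m-2}{r}\,\psi .
$$
Thus \eqref{firstvar} yields
$$
\int_{\pa T}H\ge\int_T\dv Y'\,dx+b\beta+(m-2)(1-s)(\beta-\beta')-C(v_s+\tau).
$$
We have $\int_{B_1}\dv Y'=mP_0$, and $\dv Y'=m(m-1)r^{-2}$ outside $B_{1/2}$. Also $|r^{-2}-1|\le2(1+s)|r^{-1}-1|$ when $|r-1|\le s$. Since $|T|=|B_1|$, \eqref{betadelta} gives
$$
\int_T\dv Y'\,dx\ge mP_0-2(m-1)(1+s)(\beta-\delta)-Cv_s .
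$$
Together with \eqref{betaprime}, these estimates show that
$$
\int_{\pa T}H\ge mP_0+m\delta-C(\varrho+s)\beta-C(v_s+\tau).
$$
From \eqref{rescaled} and \eqref{far} we get $\delta\le C(\varrho+s)\delta+C(\delta/s^2)^{N/m}+C\tau$. Recall that $\delta\le C\varrho$. Choosing first $s$ and then $\varrho$ small, we conclude that $\delta\le C\tau$.
\end{proof}

The last lemma of this section rests on the computation behind Huisken's monotonicity formula \cite{Hu}.

\begin{lem}[Bound for the torsion function]\label{lem:torsion}
Let $G_0\subset\RR^{N+1}$ be a compact $C^2$ hypersurface with boundary, with mean curvature $H_G$. Suppose that its area between any two horizontal hyperplanes at distance $1$ is at most $a$. Let $q\ge H_G^2$ be continuous and let $\omega$ be a classical solution of
\begin{equation}\label{torsion}
-\Delta_G\omega+q\omega=1\ \text{ in }G_0,\qquad \omega=0\ \text{ on }\pa G_0 .
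\end{equation}
Then $0\le\omega\le C(N,a)$.
\end{lem}

\begin{proof}
The maximum principle gives $\omega\ge0$. Place the origin at a maximum point of $\omega$ and let $K_s(x)=(4\pi s)^{-N/2}e^{-|x|^2/4s}$, for $x\in\RR^{N+1}$. If $\vec H$ is the mean curvature vector, then
$$
(\pa_s-\Delta_G)K_s=\Big(\frac{|x^\perp|^2}{4s^2}+\frac{\langle\vec H,x\rangle}{2s}\Big)K_s\ge-qK_s .
$$
Fix $s_0\ge1$. For $0<s<s_0$ the function $\omega_s=(\omega-s_0+s)_+$ vanishes near $\pa G_0$ and satisfies $(\pa_s+\Delta_G)\omega_s\ge q\omega_s$ weakly. So $\int_{G_0}\omega_sK_s$ is nondecreasing in $s$, and
$$
\max\omega-s_0\le\int_{G_0}\omega K_{s_0}\le Ca\,s_0^{-(N-1)/2}\max\omega .
$$
It remains to take $s_0$ large in terms of $N$ and $a$.
\end{proof}

\section{The regularized problem and the fundamental identity}\label{sec:id}

In this section and the next, $\Om$ is as in Theorem \ref{thm:gen} and $\cD\le1$. Let $\eta$ be given by Proposition \ref{prop:static}, and fix $c_0=c_0(N)\in(0,1)$ such that
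\begin{equation}\label{c0}
mP_0^{1/m}(P_0+s)^{(m-1)/m}\ge mP_0+\Big(m-1-\frac\eta8\Big)s\qquad\text{for }0\le s\le c_0 .
\end{equation}

We use four more parameters. The numbers $t\in(0,1/4)$, with $24t^2\le\eta$, and $h\in(0,1)$ will be fixed later in terms of $N$. \emph{The constants $C$ of this section do not depend on $t$ or $h$.} The numbers $\ve$ and $\sigma<h/8$ tend to zero, in this order. We write $o(1)$ for a quantity, possibly depending on $\Om,t,h$, such that $\lim_{\sigma\to0}\limsup_{\ve\to0}|o(1)|=0$. All statements are meant for $\sigma$ small and then $\ve$ small.

\subsection{The graph}
Let $d$ be the signed distance from $\pa\Om$, negative in $\Om$. Let $Z$ be a smooth field with $|Z|\le1$ and $Z=\na d$ near $\pa\Om$. Let $k$ be smooth and nonincreasing, with $k=1$ on $(-\infty,0]$ and $k=0$ on $[1,\infty)$. The function
$$
g=\Big(\sqrt{(\dv Z)^2+\sigma^2}+h+2\sigma\Big)\,k(d/\sigma^2)
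$$
is smooth, nonnegative and compactly supported, and
\begin{equation}\label{g}
\int_{\RR^N\setminus\Om}|\na g|\,dx=\int_{\pa\Om}|H|\,dS+hP(\Om)+o(1),\qquad
\int_{\RR^N\setminus\Om}\Big(g+\frac{g^2}\sigma\Big)dx=o(1).
\end{equation}

Let $\theta$ be smooth and nonincreasing, with $\theta=1$ on $[0,t]$ and $\theta=0$ on $[2t,1]$. To a function $u$ we associate
$$
\vp=\frac1{\sqrt{1+|\na u|^2}},\qquad X=\vp\na u,\qquad p=\ve\big(u_+\theta(\vp)-u_-\big).
$$
Thus $|X|^2=1-\vp^2$. The pressure $p$ equals $\ve u$ where the graph is steep, and its positive part is switched off where the graph is not. We consider the problem
\begin{equation}\label{pde}
\dv X=g+p\ \text{ in }B_\rho,\qquad u=m/\ve\ \text{ on }\pa B_\rho .
\end{equation}
Here $\rho$ is so large that $\underline u(x)=|x|-\rho+m/\ve$ satisfies $\ve\underline u\le-\max g$ on the support of $g$.

We first recall some formulas for the graph $G$ of a function $u$. Its area element is $dG=dx/\vp$, its mean curvature is $H_G=\dv X$, and its second fundamental form satisfies $|A|^2=\operatorname{tr}(DX^2)$. From $DX\,X=-\vp^{-1}(I-X\otimes X)\na\vp$ we get
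\begin{equation}\label{jacobi}
-\vp^{-1}\Delta_G\vp=\dv(DX\,X)=|A|^2+\langle X,\na H_G\rangle .
\end{equation}
Let $\kappa$ be the derivative of $|X|$ in the direction $\na u/|\na u|$, with $\kappa=0$ at critical points. It is the diagonal entry of $A$ in the direction of steepest ascent. If $H$ denotes the mean curvature of the level sets of $u$, then
\begin{equation}\label{kappa}
|X|H=H_G-\kappa,\qquad \vp\langle X,\na\vp\rangle=-|X|^2\kappa,\qquad |X||\kappa|\le\vp|\na\vp|\le|\na_G\vp|\le|A| .
\end{equation}
The Cauchy--Schwarz inequality for the other $m$ diagonal entries gives
\begin{equation}\label{cs}
|A|^2\ge\frac{(H_G-\kappa)^2}{m}\qquad\text{a.e.}
\end{equation}
(On the critical set both sides vanish a.e.)

\begin{lem}
Problem \eqref{pde} has a solution $u\in C^{2,1/2}(\overline B_\rho)\cap W^{3,2}_{\rm loc}$, which is smooth in $\{u\ne0\}\cup\{\vp<t\}$. Moreover, $\ve u<-h$ in $\overline\Om$.
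\end{lem}

\begin{proof}
We prove a priori bounds for the equation $\dv X=\lambda(g+p)$, $0<\lambda\le1$, with the same boundary value. As $\dv X\ge0$ in $\{u>0\}$, we have $u\le m/\ve$.

For $\underline u$ we have $\theta(\vp)=0$, and so $g+p\le0<\dv X$ away from the origin. Since $p$ is nondecreasing in $u$, the difference $\underline u-u$ has no positive interior maximum there. It has none at the origin either, because of the vertex of the cone. Hence $u\ge\underline u$, and $|\na u|\le1$ on $\pa B_\rho$.

At an interior minimum of $\vp$ where $\vp<t$, \eqref{jacobi} gives $\langle X,\na g+\ve\na u\rangle\le0$. Therefore
\begin{equation}\label{lip}
\ve|\na u|\le\max\{\ve/t,\ \|\na g\|_\infty\}\quad\text{in }B_\rho .
\end{equation}
Existence now follows from the Leray--Schauder theorem \cite[Chapters 11 and 13]{GT}. Regularity follows from linear theory, since $p$ is a Lipschitz function of $(u,\na u)$ and is smooth on the set indicated.

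Let $f=(\ve u+h+\sigma)_+$. In $\Om\cap\{f>0\}$ we have $\dv(X-Z)\ge\sigma$. Since $\langle X-Z,\nu\rangle\le0$ on $\pa\Om$,
$$
\sigma\int_\Om f\,dx\le\int_\Om\langle Z-X,\na f\rangle\,dx\le\ve\int_\Om|\na u|(1-|X|)\,dx\le\ve|\Om| .
$$
By \eqref{lip}, $f\to0$ uniformly on $\overline\Om$ as $\ve\to0$.
\end{proof}

\subsection{The level sets}
For $-h/\ve\le y<m/\ve$ let $E_y=\{u<y\}$ and $\Ga_y=\{u=y\}$. Then $\Om\subset E_y\Subset B_\rho$, and $E_y$ is a smooth set for a.e.\ $y$. Define
$$
\alpha(y)=\int_{E_y}H_G\,dx=\int_{\Ga_y}|X|\,dS,\qquad \Pi(y)=\int_{E_y}p_+\,dx,\qquad \Pi_-=\int_{B_\rho\setminus\Om}p_-\,dx .
$$
The function $\Pi$ is continuous and nondecreasing, and vanishes for $y\le0$. Let $y_*\ge0$ be the largest $y\le(m-\eta)/\ve$ such that $\Pi(y)\le c_0$.

\begin{lem}\label{lem:levels}
If $t$ is small enough in terms of $N$, the following hold.
\begin{enumerate}
\item[(i)] $\alpha(y)\le P(\Om)+\Pi(y)+o(1)$ and $P_0\le P(E_y)\le\alpha(y)+\int_{\Ga_y}\vp\,dS$.
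\item[(ii)] $\Pi(y')-\Pi(y)\le Ct\,(y'-y)$ for $y\le y'\le y_*$.
\item[(iii)] $|E_{y_*-1}|\le C$ and $\int_{-h/\ve}^{y_*-1}\int_{\Ga_y}\vp\,dS\,dy\le C$. For $-h/\ve\le y\le y'\le y_*-1$, the area of $G$ between the heights $y$ and $y'$ is at most $C(y'-y+1)$.
\item[(iv)] $\ve y_*\ge c$, $\ \Pi_-\le\cD+o(1)$, and $\alpha(y)\ge P_0+\Pi(y)-o(1)$ for $y\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Use $1-|X|\le\vp$ and
\begin{equation}\label{alpha}
\alpha(y)=\int_{\pa\Om}\langle X,\nu\rangle\,dS+\int_{E_y\setminus\Om}(g+p)\,dx .
\end{equation}
In particular $\alpha(y)\le C$ for $y\le y_*$.

(ii) Where $p_+\ne0$ we have $\vp\le2t$, and so $p_+\le m\le3mt\langle X,\na u\rangle$. By the coarea formula, $\int_{\{y<u<y'\}}\langle X,\na u\rangle\,dx=\int_y^{y'}\alpha$.

(iii) Let $v(y)=|E_y|$. As $1/|X|\le1+1/|\na u|$, H\"older's inequality gives
$$
P(E_y)^2\le\alpha(y)\big(P(E_y)+v'(y)\big)\quad\text{for a.e. }y .
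$$
If $v(y_*-1)$ exceeds a dimensional constant, the isoperimetric inequality then yields $v'\ge c\,v^{2m/N}$ a.e.\ in $(y_*-1,y_*)$. Since $2m/N>1$ and $v$ is nondecreasing, integration gives $v(y_*-1)\le C$. The other two claims follow from the coarea formula, because $\vp|\na u|\le1$ and $1/\vp=\langle X,\na u\rangle+\vp$.

(iv) If $\ve y_*<m-\eta$, then $\Pi(y_*)=c_0$, and $c_0-Ct\le\Pi(y_*-1)\le C\ve y_*$. This proves the first claim. By (i) and (iii) there is $y_0\in(0,\sigma/\ve)$ with $\alpha(y_0)\ge P_0-C\ve/\sigma$, and $\Pi(y_0)\le C\sigma$. For $y\ge0$, \eqref{alpha} says that
$$
\alpha(y)-\Pi(y)=\int_{\pa\Om}\langle X,\nu\rangle\,dS-\Pi_-+o(1).
$$
Taking $y=y_0$, we see that the right-hand side is at least $P_0-o(1)$. The remaining claims follow.
\end{proof}

Let $0<y\le y_*$ be a regular value. Since $H_G\ge0$ outside $E_y$, every bounded $F\supset E_y$ satisfies $P(F)\ge P(F\cap B_\rho)\ge\int_{F\cap B_\rho}H_G\ge\alpha(y)$. Thus \eqref{afm}, \eqref{c0} and (iv) give
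\begin{equation}\label{lower}
\int_{\Ga_y}|H|\,dS\ge mP_0+\Big(m-1-\frac\eta8\Big)\Pi(y)-o(1).
\end{equation}
We also have $\int_{\Ga_y}|H|\ge mP_0$, by \eqref{afm} and $E_y\supset\Om$.

\subsection{The identity}
Given $1\le\ell\le y_*-1$, put
$$
I_-=[-h/\ve,\,(\sigma-h)/\ve],\qquad I_+=[y_*-1-\ell,\,y_*-1].
$$
Let $\xi$ be a smooth function that increases from $0$ to $1$ on $I_-$, decreases from $1$ to $0$ on $I_+$, and is locally constant elsewhere. We require $|\xi'|+|\xi''|\le C\ve/\sigma$ on $I_-$ and $|\xi'|+|\xi''|\le C/\ell$ on $I_+$. Set $\zeta=\xi^2$. In integrals over $B_\rho$ or $G$ these functions are evaluated at $u$, so they are supported outside $\Om$, in a set of volume at most $C$. Let $d\pi$ be the probability measure $-\zeta'(y)\,dy$ on $I_+$, and define
$$
\overline\Pi=\int\Pi\,d\pi=\int\zeta p_+\,dx,\qquad Q=\int\zeta\big(|A|^2+\langle X,\na g\rangle_+\big)dx,\qquad \mu(y)=\int_{\Ga_y}|X|H_G\,dS .
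$$

Multiply the second equality in \eqref{jacobi} by $\zeta$. Using $\langle DX\,X,\na u\rangle=-\langle X,\na\vp\rangle$ and integrating by parts, we obtain the \emph{fundamental identity}
\begin{equation}\label{fund}
\int\zeta\,\big(|A|^2-H_G^2\big)\,dx=\int\zeta'(y)\mu(y)\,dy-\int\big(\zeta'\vp H_G+\zeta''|X|^2\big)dx ,
\end{equation}
which replaces \eqref{formal}.

\begin{prop}\label{prop:id}
We have
\begin{gather}
\int\!\!\int_{\Ga_y}\big|H-|X|H_G\big|\,dS\,d\pi\le C\ell^{-1/2},\label{slice}\\
\overline\Pi+Q+\int\Big(\int_{\Ga_y}|H|\,dS-mP_0\Big)d\pi\le C\big(\cD+\ell^{-1/2}\big)+o(1).\label{diss}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1: the lower levels.} Let $y\in I_-$. Then $\mu(y)=\ve y\,\alpha(y)+\int_{\Ga_y}g|X|$. By Lemma \ref{lem:levels}(i), $\ve y\,\alpha(y)\le-(h-\sigma)P_0+\int_{\Ga_y}\vp$. The divergence theorem gives the trace inequality
$$
\int_{\Ga_y}g|X|\,dS=-\int_{\{u>y\}}\big(\langle X,\na g\rangle+gH_G\big)dx
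\le\int_{\RR^N\setminus\Om}|\na g|\,dx-\int_{\{u>y\}}\langle X,\na g\rangle_+\,dx+o(1).
$$
By \eqref{g} and Lemma \ref{lem:levels}(iii), it follows that
$$
\int_{I_-}\zeta'\mu\,dy\le mP_0+\cD-\int\zeta\langle X,\na g\rangle_+\,dx+o(1).
$$
Moreover $\int\zeta H_G^2\le\int\zeta p_+^2+h\Pi_-+o(1)$, and the last integral in \eqref{fund} is at most $C/\ell+o(1)$ in absolute value. Hence
\begin{equation}\label{step1}
\int\mu\,d\pi+Q\le mP_0+2\cD+\int\zeta p_+^2\,dx+\frac C\ell+o(1).
\end{equation}
Since $\mu\ge0$ on $I_+$, this shows that $Q\le C$.

\emph{Step 2: proof of \eqref{slice}.} For any smooth function $\Theta$ with $|\Theta(s)|\le s$ on $[0,1]$, integration by parts and $0\le\vp\langle X,\na u\rangle\le1$ give
\begin{equation}\label{parts}
\Big|\int\zeta\,\ve u_+\big(\langle X,\na\Theta(\vp)\rangle+\Theta(\vp)H_G\big)dx\Big|\le\frac C\ell+C\ve .
\end{equation}
Testing \eqref{jacobi} we find
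$$
\int_G\zeta|\na_G\vp|^2dG\le\int\zeta\vp\big(|A|^2+\langle X,\na g\rangle+\langle X,\na p\rangle\big)dx+\int|\zeta'||A|\,dx .
$$
The last integral is at most $C\sqrt Q$. With $\Theta(s)=\int_0^sa\,\theta'(a)\,da$ we have $\vp\langle X,\na p\rangle\le\ve+\ve u_+\langle X,\na\Theta(\vp)\rangle$. By \eqref{kappa}, also $\kappa^2\le|\na_G\vp|^2+\vp|A|^2$. So \eqref{parts} and $Q\le C$ yield
\begin{equation}\label{energy}
\int_G\zeta\big(|\na_G\vp|^2+\kappa^2\big)dG\le C .
\end{equation}
By \eqref{kappa}, the coarea formula and Lemma \ref{lem:levels}(iii), the left-hand side of \eqref{slice} is at most
$$
\int_{\{u\in I_+\}}|\zeta'|\Big(\vp H_G+\frac{|\kappa|}\vp\Big)dx
\le\frac C\ell+2\Big(\int_{G\cap\{u\in I_+\}}(\xi')^2dG\Big)^{1/2}\Big(\int_G\zeta\kappa^2dG\Big)^{1/2}\le\frac C{\sqrt\ell}.
$$

\emph{Step 3: the Cauchy--Schwarz deficit.} Use \eqref{cs} in $\{u>0\}$. The term $\int\zeta g|\kappa|$ is $o(1)$, by \eqref{g} and $Q\le C$. Thus
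$$
Q\ge\frac1m\int\zeta p_+^2\,dx-\frac2m\int\zeta p_+\kappa\,dx-o(1).
$$
Now let $\Theta(s)=\int_0^s a\,\theta(a)(1-a^2)^{-1}da$, so that $0\le\Theta(s)\le\min\{s,3t^2\}$. By \eqref{kappa}, $\theta(\vp)\kappa=-\langle X,\na\Theta(\vp)\rangle$. Therefore \eqref{parts} gives
$$
\int\zeta p_+\kappa\,dx\le3mt^2\,\overline\Pi+\frac C\ell+o(1).
$$
We insert these bounds in \eqref{step1}. Since $p_+\le m-\eta$ on the support of $\zeta$, and $6t^2\le\eta/4$, we get
$$
\int\mu\,d\pi\le mP_0+2\cD+\Big(m-1-\frac\eta4\Big)\overline\Pi+\frac C\ell+o(1).
$$
Comparison with \eqref{lower} and \eqref{slice} gives $\frac\eta8\overline\Pi\le2\cD+C\ell^{-1/2}+o(1)$. The rest of \eqref{diss} follows from \eqref{step1} and \eqref{slice}, as $\int\zeta p_+^2\le m\overline\Pi$.
\end{proof}

\begin{cor}\label{cor:top}
There are $t$ and $\cD_0>0$, depending only on $N$, such that $y_*=(m-\eta)/\ve$ whenever $\cD\le\cD_0$.
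\end{cor}

\begin{proof}
Otherwise $\Pi(y_*)=c_0$. Take $\ell=t^{-1/2}$, which is admissible by Lemma \ref{lem:levels}(iv). Lemma \ref{lem:levels}(ii) and \eqref{diss} give
$$
c_0-C\sqrt t\le\overline\Pi\le C(\cD+t^{1/4})+o(1).
$$
This is impossible if $t$ and $\cD$ are small.
\end{proof}

\section{Sharp stability in every dimension: proof of Theorems \ref{thm:gen} and \ref{thm:om}}\label{sec:proof}

We fix $t$ as in Corollary \ref{cor:top}. Constants may now depend on $t$, but still not on $h$. We assume $\cD\le\cD_0$ and take $\ell=\eta/\ve$. The right-hand sides of \eqref{slice} and \eqref{diss} then become $o(1)$ and $C\cD+o(1)$.

\begin{lem}\label{lem:high}
If $\cD_0$ is small enough in terms of $N$, then
$$
|B_1|-|\Om|\le\big|\{|\ve u|\le h/2\}\big|+\frac Ch\,\cD+o(1).
$$
\end{lem}

\begin{proof}
The function $\xi\vp^2$ is supported in a set of volume at most $C$, and $|\na(\xi\vp^2)|\le|\xi'|+2\xi|A|$ by \eqref{kappa}. The Poincar\'e inequality gives $\int\zeta\vp^4dx\le CQ+o(1)$, and so
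$$
\int\big|\{0<u<y,\ \vp>t\}\big|\,d\pi\le C\cD+o(1).
$$
Together with Proposition \ref{prop:id} and Lemma \ref{lem:levels}(iii), this provides a regular value $y\in I_+$ at which each of the nonnegative quantities
$$
\Pi(y),\quad \int_{\Ga_y}|H|-mP_0,\quad \int_{\Ga_y}\big|H-|X|H_G\big|,\quad \int_{\Ga_y}\vp,\quad \big|\{0<u<y,\ \vp>t\}\big|
$$
is at most $C\cD+o(1)$.

Since $\ve y\ge m-3\eta$, we have $(m-3\eta-|X|H_G)_+\le m\vp/t$ on $\Ga_y$. In view of Lemma \ref{lem:levels}(i), Proposition \ref{prop:static} applies to $T=E_y$ with $\tau=C\cD+o(1)$. Hence $|E_y|\ge|B_1|-C\cD-o(1)$.

Finally, $p=\ve u$ wherever $u\le0$ or $\vp\le t$. Therefore
$$
|E_y\setminus\Om|\le\big|\{|\ve u|\le h/2\}\big|+\frac2h\big(\Pi_-+\Pi(y)\big)+\big|\{0<u<y,\ \vp>t\}\big|,
$$
and the claim follows from Lemma \ref{lem:levels}(iv).
\end{proof}

We now estimate the region of low pressure. The essential point is the factor $h$ in front of $\delta(\Om)$.

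\begin{lem}\label{lem:low}
If $h$ is small enough in terms of $N$, then
$$
\big|\{|\ve u|\le h/2\}\big|\le Ch\,\delta(\Om)+C\cD+o(1).
$$
\end{lem}

\begin{proof}
Choose regular values $y_1,y_2$ with $\ve y_1\in(-7h/8,-3h/4)$ and $\ve y_2\in(3h/4,h)$. Let $G_0$ be the part of $G$ between these heights. On $G_0$ we have $\zeta=1$ and $|H_G|\le h+g$, and the area of $G_0$ is at most $C/\ve$. Let $\omega$ solve \eqref{torsion} with $q=H_G^2+g^2/\sigma$. By Lemmas \ref{lem:torsion} and \ref{lem:levels}(iii), $0\le\omega\le C$. Put
\begin{equation}\label{rigidity}
\Lambda:=\ve\int_{G_0}\omega\,dG=\ve\int_{G_0}\big(|\na_G\omega|^2+q\omega^2\big)dG\le C .
\end{equation}

\emph{Step 1: the volume is controlled by $\Lambda$.} Fix a smooth, concave, nondecreasing function $\gamma$ that equals the identity on $[0,t/2]$ and is constant on $[3t/4,1]$. Let $f=\gamma(\vp)$, so that $t\vp/2\le f\le\vp$. Where $\gamma'(\vp)\ne0$ we have $H_G=g+\ve u$, and where $\gamma''(\vp)\ne0$ we have $\vp\ge t/2$. Thus \eqref{jacobi} and \eqref{kappa} give
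$$
-\Delta_Gf\le\ve+C\vp\big(|A|^2+\langle X,\na g\rangle_+\big).
$$

Let $\chi$ be a cutoff function of $\ve u$, equal to $1$ for $|\ve u|\le h/2$ and to $0$ for $|\ve u|\ge3h/4$, with $|\na_G\chi|\le C\ve/h$. Testing \eqref{torsion} with $\chi f$ gives
$$
\int_{G_0}\chi f\,dG=\int_{G_0}\chi\omega\,(-\Delta_Gf+qf)\,dG+\int_{G_0}\langle\na_G\chi,\,f\na_G\omega-\omega\na_Gf\rangle\,dG .
$$
By Lemma \ref{lem:levels}(iii), \eqref{energy} and \eqref{rigidity}, the $W^{1,2}(G_0)$ norms of $f$ and $\omega$ are at most $C$ and $C\ve^{-1/2}$, respectively. So the last integral is $o(1)$. Also
$$
\int_{G_0}qf\,dG\le\int\zeta q\,dx\le C(\overline\Pi+\Pi_-)+o(1).
$$
Since $\vp\,dG=dx$, \eqref{diss} now yields
\begin{equation}\label{vol}
\big|\{|\ve u|\le h/2\}\big|\le C(\Lambda+\cD)+o(1).
\end{equation}

\emph{Step 2: choice of the center.} Let $z$ be the point given by Theorem \ref{thm:fj} for $\Om$, and let $r=|x-z|$. As $\Om\subset E_y$, Lemma \ref{lem:levels}(i) gives, for a.e.\ $y\in(y_1,y_2)$,
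$$
\beta_z(E_y)\le\beta_z(\Om)+P(E_y)-P(\Om)\le C\delta(\Om)+\overline\Pi+\int_{\Ga_y}\vp\,dS+o(1).
$$
Consequently
\begin{equation}\label{B}
\mathcal B:=\ve+\ve\int_{y_1}^{y_2}\beta_z(E_y)\,dy\le Ch\big(\delta(\Om)+\cD\big)+o(1).
\end{equation}

Consider the horizontal field $Y=(\na r,0)$. Its tangential part on $G$ satisfies $|Y^\top|^2\le2(1-\langle X,\na r\rangle)$. Since $1/\vp\le1+|\na u|$, the coarea formula gives
$$
\ve\int_{G_0}|Y^\top|^2dG\le C\mathcal B .
$$
Take $L=L(N)$ with $|E_{y_2}|\le|B_{L/2}|$. The first estimate in \eqref{far}, rescaled, bounds the area of $\Ga_y\cap\{r>L\}$ by $C\beta_z(E_y)$. In the same way, therefore, the area of $G_0\cap\{r>L\}$ is at most $C\mathcal B/\ve$.

\emph{Step 3: estimate of $\Lambda$.} We have $\dv_GY\ge(m-1)/r\ge1/r$. The field $Y$ is bounded and has at most one singular point on $G_0$, so we may integrate by parts:
$$
\frac{\Lambda-C\mathcal B}L\le\ve\int_{G_0}\omega\dv_GY\,dG\le\ve\int_{G_0}\big(|\na_G\omega||Y^\top|+(h+g)\,\omega\big)dG
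\le C\sqrt{\Lambda\mathcal B}+h\Lambda+C\sqrt{\sigma\Lambda}.
$$
The last step uses \eqref{rigidity} and $g^2\le\sigma q$. If $h\le1/(2L)$, we obtain $\Lambda\le C(\mathcal B+\sigma)$. Now combine this with \eqref{vol} and \eqref{B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
If $\cD>\cD_0$, then $\delta(\Om)\le P(\Om)\le P_0+\cD\le C\cD$. Otherwise we apply Lemmas \ref{lem:high} and \ref{lem:low}, and let $\ve\to0$ and then $\sigma\to0$. This gives
$$
\delta(\Om)\le\cD+N\big(|B_1|-|\Om|\big)_+\le Ch\,\delta(\Om)+\frac Ch\,\cD ,
$$
with $C$ independent of $h$. We conclude by fixing $h$ so that $Ch\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:om}]
Both sides of \eqref{main} are invariant under dilations. If $P(\Om)=P_*(\Om)=P_0$, then $\cD=mP_0\,\cM(\Om)$, and Theorem \ref{thm:gen} applies.
\end{proof}

\section{Arbitrary sets in \texorpdfstring{$\RR^3$}{R3}: proof of Theorem \ref{thm:3d}}\label{sec:3d}

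We have to bound $P(\Om)-P_*(\Om)$ linearly by $\cM(\Om)$. Let $w$ denote the mean width, normalized by $w(B_1)=2$, and let $\rho_e$ denote the circumradius. We use three known results.
\begin{enumerate}
\item[(a)] A smooth closed connected embedded surface $\Sigma\subset\RR^3$ satisfies $\int_\Sigma|H|\,dS\ge4\pi\,w(\Sigma)$ (Topping \cite[Theorem 1.4]{To}).
\item[(b)] A convex body in $\RR^3$ satisfies $w\ge\rho_e$ (Linhart \cite{Li}).
\item[(c)] For a smooth set $\Om\subset\RR^3$, the infimum $P_*(\Om)$ is attained by an open set $\Om^*\supset\Om$ of class $C^{1,1}$. Its mean curvature vanishes off $\pa\Om$, and on $\pa\Om\cap\pa\Om^*$ it is a.e.\ nonnegative and equal to $H$ (see \cite[Section 1]{HI} and \cite{AFM}).
\end{enumerate}
Step 1 below is the argument used in \cite{LW} to prove \eqref{mink} (see also \cite{FM}). We keep its remainder term.

\begin{proof}[Proof of Theorem \ref{thm:3d}]
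Normalize $P(\Om)=4\pi$, and put $M=\int_{\pa\Om}|H|$ and $D=M-8\pi=8\pi\cM(\Om)$. Since $\delta(\Om)\le4\pi$, we may assume that $D$ is small.

\emph{Step 1.} Suppose first that $\pa\Om$ is connected. By minimality, $\Om^*$ and its complement are connected, and hence so is $\pa\Om^*$. Let $M^*\le M$ be its total mean curvature, and let $e=4\pi-P_*(\Om)$. Approximate $\Om^*$ from outside by smooth sets, with boundaries converging in $C^1\cap W^{2,1}$. From \eqref{afm}, (a) and (b) we get
$$
(M^*)^2\ge16\pi P_*(\Om),\qquad M^*\ge4\pi\rho_e ,
$$
where $\rho_e$ is the radius of the smallest ball $B_{\rho_e}(z)$ containing $\Om$. Apply \eqref{firstvar} with $Y=x-z$ to $\Om$ and to $\Om^*$, and subtract. By (c),
$$
2e=\int_{\pa\Om\setminus\pa\Om^*}H\langle x-z,\nu\rangle\,dS\le\rho_e\,(M-M^*).
$$
Therefore
\begin{equation}\label{rem3}
M^2-64\pi^2\ge(M-M^*)(M+M^*-8\pi\rho_e)\ge(M-M^*)^2 .
\end{equation}

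\emph{Step 2.} By \eqref{rem3}, both $M-M^*$ and $e$ are at most $C\sqrt D$. Theorem \ref{thm:gen}, rescaled, gives
\begin{equation}\label{de}
\delta(\Om)\le C(D+e).
\end{equation}
We claim that $\rho_e\le3/2$ when $D$ is small. Along any sequence with $D\to0$, the sets converge in $L^1$ to $B_1$ after translations, by \eqref{de}, Theorem \ref{thm:fj} and Lemma \ref{lem:beta}. They are uniformly bounded, since $\rho_e\le M/4\pi$. Every Hausdorff limit of their convex hulls contains $B_1$ and has mean width at most $2$ by (a). It is therefore $\overline B_1$, which proves the claim.

For small $D$ we thus have $M+M^*-8\pi\rho_e\ge\pi$. Then \eqref{rem3} gives $e\le M-M^*\le CD$, and \eqref{de} gives $\delta(\Om)\le CD$.

\emph{Step 3.} In general, let $\Om_1,\Om_2,\dots$ be the regions enclosed by the components of $\pa\Om$, with perimeters $P_1\ge P_2\ge\cdots$. By \eqref{rem3}, each of them satisfies \eqref{mink}. Hence
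$$
M\ge\sum_i\sqrt{16\pi P_i}\ge4\pi\sqrt{16\pi/P_1}.
$$
It follows that $\sum_{i\ge2}P_i\le CD$ and $\cM(\Om_1)\le CD$. By Step 2 and the isoperimetric inequality,
$$
|\Om|\ge|\Om_1|-\sum_{i\ge2}|\Om_i|\ge|B_1|-CD ,
$$
and so $\delta(\Om)\le CD$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dist}]
Normalize $R=1$ and take $z$ from Theorem \ref{thm:fj}. By Lemma \ref{lem:beta}, the boundary integral is at most $C\delta(\Om)$. Since $P(\Om)=P_0+\delta(\Om)$, the same lemma gives
$$
|\Om\Delta B_1(z)|^2\le C\min\{\delta(\Om),1\}\le C\delta(\Om)/P(\Om).
$$
Now apply \eqref{main}.
\end{proof}

\section{Additional remarks}\label{sec:rem}

\subsection{Optimality}
Let $\Om_s$ be the ellipsoid with semiaxes $e^s,e^{-s},1,\dots,1$. The function $s\mapsto\cM(\Om_s)$ is smooth, nonnegative and zero at $s=0$, so it is $O(s^2)$. On the other hand, $|\Om_s\Delta B_1(z)|\ge c|s|$ for every $z$ and all small $s$, and thus $\delta(\Om_s)\ge cs^2$. Hence $\cM(\Om)$ cannot be replaced by any $o(\cM(\Om))$ in \eqref{main} or in Corollary \ref{cor:dist}.

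The truncation of the pseudodistance cannot be dropped in the setting of Theorem \ref{thm:3d}. The union of $B_1\subset\RR^3$ with a ball of radius $s$ has $\cM=O(s)$, however far away the small ball lies. The same example has $\delta$ of order $s^2$ and $\cM$ of order $s$, so \eqref{main} cannot be reversed.

\subsection{Scope}
We have not computed the constants, which depend on the one in Theorem \ref{thm:fj}. For $N\ge4$ it is, to our knowledge, still unknown whether \eqref{mink} holds for all smooth sets, or even for all mean convex ones. We do not decide this. Theorem \ref{thm:gen} shows that the stability estimate \eqref{main} extends to any class in which $1-P_*(\Om)/P(\Om)\le C\cM(\Om)$.

\end{document}
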